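\documentclass[a4paper,reqno,twoside]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{propn}{Proposition}[section]
\newtheorem{thm}[propn]{Theorem}
\newtheorem{lemma}[propn]{Lemma}
\newtheorem{cor}[propn]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\Bil}{\mathsf{B}}
\newcommand{\Hil}{\mathsf{H}}
\newcommand{\hil}{\mathsf{h}}
\newcommand{\Kil}{\mathsf{K}}
\newcommand{\kil}{\mathsf{k}}
\newcommand{\Lil}{\mathsf{L}}
\newcommand{\Mil}{\mathsf{M}}
\newcommand{\khat}{\widehat{\kil}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\Kpt}{\mathcal{K}}
\newcommand{\Tsg}{\mathcal{T}}
\newcommand{\QG}{\mathbb{G}}
\newcommand{\Vu}{\mathbb{V}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ot}{\otimes}
\newcommand{\conv}{\star}
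\newcommand{\counit}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lact}{\triangleright}
\newcommand{\ract}{\triangleleft}
\DeclareMathOperator{\id}{id}
\numberwithin{equation}{section}

\begin{document}

\title[Approximation beyond Markov regularity]
{Quantum random walk approximation \\ beyond Markov regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weakly continuous, completely positive, contractive quantum stochastic
convolution cocycles on $C^*$-bialgebras are shown to be strong limits of
quantum random walks, with no condition on their generators. Every quantum
L\'evy process on a regular locally compact quantum group is realised on Fock
space, and is thereby approximated by *-homomorphic walks. Regularity cannot be
omitted: we construct a L\'evy process on a semi-regular quantum group which
has no Fock space realisation.
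\end{abstract}

\maketitle

\section*{Introduction}

In~\cite{LSrw} Lindsay and Skalski, extending~\cite{FrS}, approximated every
Markov-regular, completely positive, contractive quantum stochastic convolution
cocycle on a counital $C^*$-bialgebra by quantum random walks. They deduced that
Markov-regular quantum L\'evy processes are limits of such walks. Markov
regularity means that the generator is bounded, so on a classical group it
allows only compound Poisson processes. It is used twice: the walks are built
from the stochastic generator, and an abstract process is placed on Fock space
by solving a quantum stochastic differential equation with bounded coefficients
(\cite{QSCC3}). Here we remove it from both steps.

The approximation theorem holds for all weakly continuous cocycles, on all
counital $C^*$-bialgebras (Theorem~\ref{thm:approx}). The convergence is
pointwise-strong rather than in the completely bounded norm of~\cite{LSrw}, and
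*-homomorphic walks require an infinite-dimensional noise dimension space.
Both changes are unavoidable (Proposition~\ref{prop:sharp}). The harder question
is which L\'evy processes live on Fock space at all. We give a necessary and
sufficient condition (Theorem~\ref{thm:criterion}) and show that it holds for
\emph{every} quantum L\'evy process on a locally compact quantum group which is
regular in the sense of Baaj and Skandalis (Theorem~\ref{thm:main}). This class
contains all Kac algebras, all compact and discrete quantum groups, and their
quantum doubles (\cite{BS}). We then show that the condition fails for a
process on a bicrossed product of two subgroups of $SL_2(\Real)$
(Theorem~\ref{thm:example}). Thus Sch\"urmann's Fock space representation
theorem extends to regular locally compact quantum groups, but not to all.

To our knowledge, Fock space realisations were previously available for
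Markov-regular processes (\cite{QSCC3}), which include all processes on discrete
quantum groups (\cite{LSconv}); for compact quantum groups, through the
algebraic theory of~\cite{Sch}; and for groups and their duals, by classical
results. Skalski and Viselter (\cite{SkV}) study unbounded generating functionals
of symmetric semigroups, and point out the obstacle to an algebraic approach:
no common domain for the generating functionals is known. Our arguments make no
use of generators. For random walk approximation of standard quantum
stochastic cocycles see~\cite{AtP}, \cite{Bel}, \cite{BGL} and~\cite{BvH}; the
last of these allows unbounded coefficients, under core conditions.

Several ideas are borrowed. The product system of Section~\ref{sec:Fock} is
constructed as in~\cite{BhS}, and recognising Fock space by counting excited
time intervals is a technique from the theory of product systems and noises
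(\cite{Arv}, \cite{Tsi}, \cite{Lie}). The closest precedent for
Theorem~\ref{thm:main} is Tsirelson's theorem that classical Brownian motions in
the unitary group of a Hilbert space are linearisable (\cite{Tsi}). From there we
take the strategy of combining continuous measurement with compactness. Our
estimate is modelled on Aldous' stopping time criterion (\cite{Ald}), and
invariance of the compact operators was used by Davies (\cite{Dav}) to analyse
generators of dynamical semigroups. The counterexample rests on Yor's formula for
exponential functionals of Brownian motion (\cite{MaY}), and the path
transformations in it are those studied in~\cite{DMY}.

\section{Preliminaries}

This section fixes terminology; more detail may be found in~\cite{QSCC3}.

\emph{General notations.} We write $M(\mathsf{A})$ for the multiplier algebra of
a $C^*$-algebra $\mathsf{A}$, and $\Kpt(\hil)$ for the compact operators on a
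Hilbert space $\hil$, which need not be separable. Completely bounded maps
$\mathsf{A}\to B(\hil)$ are strict (\cite{QSCC3}, Section~1), and their
extensions to $M(\mathsf{A})$ are denoted by the same symbol. Such a map $\phi$ is
\emph{preunital} if $\phi(1)=I$. We put
$\omega_{\xi,\eta}:=\la\xi,\cdot\,\eta\ra$, $\omega_\xi:=\omega_{\xi,\xi}$,
$\widehat{\hil}:=\Comp\oplus\hil$ and $e_0:=\binom{1}{0}\in\widehat{\hil}$.

\subsection{Bialgebras and convolution semigroups}
Throughout, $\Bil$ is a counital $C^*$-bialgebra. Thus it is a $C^*$-algebra with
a nondegenerate, coassociative *-homomorphism $\Delta:\Bil\to M(\Bil\ot\Bil)$ and
a character $\counit$ such that
$(\id\ot\counit)\circ\Delta=(\counit\ot\id)\circ\Delta=\id$. For completely
bounded maps $\phi_i:\Bil\to B(\hil_i)$, set
$\phi_1\conv\phi_2:=(\phi_1\ot\phi_2)\circ\Delta$. The \emph{quantum random walk}
with step $\psi$ is the sequence $(\psi^{\conv n})_{n\ge0}$, where
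$\psi^{\conv0}:=\counit$.

A \emph{convolution semigroup} is a family of functionals
$\lambda=(\lambda_t)_{t\ge0}$ with $\lambda_0=\counit$ and
$\lambda_{s+t}=\lambda_s\conv\lambda_t$. It is \emph{weakly continuous} if
$\lambda_t(b)\to\counit(b)$ as $t\to0^+$, for each $b\in\Bil$. The one-dimensional
distributions of a quantum L\'evy process on $\Bil$ (\cite{QSCC3}, Section~6)
form a weakly continuous convolution semigroup of states. Every such semigroup
arises in this way (see Section~\ref{sec:Fock}), and we identify processes having
the same semigroup.

\subsection{Quantum stochastic convolution cocycles}
Given a Hilbert space $\kil$, the \emph{noise dimension space}, let $\Fock_t$ be
the symmetric Fock space over $L^2([0,t[;\kil)$ and put $\Fock:=\Fock_\infty$.
Exponential vectors are written $\ve(f)$, and $\Omega:=\ve(0)$. Shifting
identifies $\Fock_s\ot\Fock_t$ with $\Fock_{s+t}$, for $t\le\infty$, and an
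operator $A$ on $\Fock_s$ is identified with $A\ot I$ on $\Fock$.

By a \emph{cocycle} we mean a completely positive, contractive quantum stochastic
convolution cocycle, that is, a family of completely positive contractions
$l_t:\Bil\to B(\Fock_t)$ such that
\[
 l_0=\counit,\qquad l_{s+t}=l_s\conv l_t\qquad(s,t\ge0).
\]
Its \emph{expectation semigroup} is given by $\lambda_t:=\omega_\Omega\circ l_t$.
The cocycle is \emph{weakly continuous} if $\lambda$ is, and \emph{Markov-regular}
if $\|\lambda_t-\counit\|\to0$ as $t\to0^+$. Since $l$ is contractive and
$\ve(c1_{[0,t[})\to\Omega$ for $c\in\kil$, the latter is equivalent to norm
continuity of all the associated semigroups, which is the definition
in~\cite{LSrw}. A \emph{Fock space realisation} of a convolution semigroup of
states $\lambda$, or of its L\'evy process, is a preunital *-homomorphic cocycle,
with any noise dimension space, whose expectation semigroup is $\lambda$.

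Walks with values in the algebras $B(\khat^{\ot n})$ are embedded in the usual way
(\cite{AtP}, \cite{LSrw}). For $h>0$, define an isometry
$D_h:\khat\to\Fock_h$ by $\binom{z}{c}\mapsto(z,h^{-1/2}c1_{[0,h[},0,\dots)$, and put
\[
 \Xi^{(h)}_n(A):=D_h^{\ot n}A\,(D_h^{\ot n})^*\ot I\in B(\Fock)
 \qquad\big(A\in B(\khat^{\ot n})\big).
\]

\subsection{Locally compact quantum groups}\label{sec:lcqg}
We follow the conventions of~\cite{BSV}, Section~2. Let $\QG$ be a locally compact
quantum group (\cite{KuV}), with right regular representation
$V\in B(\Hil\ot\Hil)$, where $\Hil=L^2(\QG)$. Its universal $C^*$-algebra
$\Bil=C_0^u(\QG)$ is a counital $C^*$-bialgebra, and L\'evy processes on $\QG$ are by
definition those on $\Bil$. We need the following facts from~\cite{Kus}. There is a
unitary $\Vu\in M(\Kpt(\Hil)\ot\Bil)$ such that
\begin{equation}\label{eq:V}
 (\id\ot\Delta)(\Vu)=\Vu_{12}\Vu_{13},\qquad
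 (\id\ot\counit)(\Vu)=I,\qquad
 V_{12}\Vu_{13}\Vu_{23}=\Vu_{23}V_{12},
\end{equation}
and the slices $(\omega_{v,u}\ot\id)(\Vu)$, $u,v\in\Hil$, span a dense subspace of
$\Bil$. There is also a *-homomorphism $\Lambda:\Bil\to L^\infty(\QG)$, with
ultraweakly dense range, which intertwines the coproducts and satisfies
$(\id\ot\Lambda)(\Vu)=V$.

Let $\Sigma$ be the flip on $\Hil\ot\Hil$. The quantum group is \emph{regular} if the
closure of $\{(\id\ot\omega)(\Sigma V):\omega\in B(\Hil)_*\}$ equals $\Kpt(\Hil)$, and
\emph{semi-regular} if this closure contains $\Kpt(\Hil)$.

\section{Approximation of weakly continuous cocycles}\label{sec:approx}

We first show that continuity at the origin, in the vacuum state, forces strong
continuity at all times. For nonunital $\Bil$ this needs a tightness argument.

\begin{lemma}\label{lem:tight}
Let $(\mu_{r,t})_{0\le r\le t}$ be positive contractive functionals on $\Bil$ such
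that $\mu_{r,t}=\mu_{r,s}\conv\mu_{s,t}$ for $r\le s\le t$, and such that
$\mu_{r,t}(b)\to\counit(b)$ as $t-r\to0$, for each $b\in\Bil$. Let $b\in\Bil$ and put
$Y:=\Delta(b)-b\ot1$. If $r_n\le t_n$ and both sequences converge to $t$, then
\[
 (\mu_{0,r_n}\ot\mu_{r_n,t_n})(Y^*Y)\to0 .
\]
\end{lemma}

\begin{proof}
Fix $e\in\Bil$ with $0\le e\le1$ and $\counit(e)=1$. By the Cauchy--Schwarz
inequality, every positive contractive functional $\nu$ satisfies
\begin{equation}\label{eq:CS}
 \|\nu-\nu(\,\cdot\,e)\|\le(1-\nu(e))^{1/2}.
\end{equation}
Put $\nu_n:=\mu_{r_n,t_n}$ and $Z_n:=(\id\ot\nu_n)(Y^*Y)\in M(\Bil)$. For $a\in\Bil$,
\eqref{eq:CS} shows that $Z_na-(\id\ot\nu_n)(Y^*Y(a\ot e))\to0$ in norm. Since
$Y^*Y(a\ot e)\in\Bil\ot\Bil$ and $(\id\ot\counit)(Y)=0$, it follows that $Z_na\to0$.
Thus the bounded selfadjoint sequence $(Z_n)$ tends to $0$ strictly, and so does
$(\Delta(Z_n))$.

Let $\eta>0$. Choose $s$ such that, for all large $n$, we have $s\le r_n$ and
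$\mu_{s,r_n}(e)\ge1-\eta^2$; take $s=0$ if $t=0$, and $s$ slightly less than $t$
otherwise. Choose a contraction $a$, from an approximate identity, with
$\|\mu_{0,s}-\mu_{0,s}(\,\cdot\,a)\|\le\eta$. Then, for large $n$,
\[
 \mu_{0,r_n}(Z_n)=(\mu_{0,s}\ot\mu_{s,r_n})(\Delta(Z_n))
 \le\|\Delta(Z_n)(a\ot e)\|+2\eta\|Y\|^2 .
\]
The first term on the right tends to $0$, and $\eta$ is arbitrary.
\end{proof}

\begin{propn}\label{prop:cont}
If $l$ is a weakly continuous cocycle then $t\mapsto l_t(b)\xi$ is norm-continuous
on $[0,\infty[$, for all $b\in\Bil$ and $\xi\in\Fock$.
\end{propn}

\begin{proof}
It suffices to treat $\xi=\ve(f)/\|\ve(f)\|$. Let $\xi_{r,t}\in\Fock_{t-r}$ be the
normalised exponential vector of $f(r+\cdot)|_{[0,t-r[}$, and put
$\mu_{r,t}:=\omega_{\xi_{r,t}}\circ l_{t-r}$. Then $\|\xi_{r,t}-\Omega\|\to0$ as
$t-r\to0$, so Lemma~\ref{lem:tight} applies. On $\Fock_r\ot\Fock_{t-r}$ we have
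\[
 l_t(b)-l_r(b)\ot I=(l_r\ot l_{t-r})(Y)+l_r(b)\ot\big(l_{t-r}(1)-I\big).
\]
By the Kadison--Schwarz inequality it follows that
\[
 \|l_t(b)\xi-l_r(b)\xi\|\le(\mu_{0,r}\ot\mu_{r,t})(Y^*Y)^{1/2}
 +\|b\|\,(1-\mu_{r,t}(1))^{1/2}.
\]
Both terms tend to $0$ as $r$ and $t$ approach a common limit, the second because
$\mu_{r,t}(1)\ge\mu_{r,t}(e)\to1$.
\end{proof}

The next lemma is a variant of the familiar density of toy Fock spaces.

\begin{lemma}\label{lem:toy}
Let $(\kil_h)_{h>0}$ be closed subspaces of $\kil$ whose orthogonal projections
converge strongly to $I$ as $h\to0^+$. Let $\Pi_{h,n}$ be the projection of
$\Fock=\Fock_h^{\ot n}\ot\Fock$ onto $(D_h\khat_h)^{\ot n}\ot\Fock$. Then
$\sup_n\|\xi-\Pi_{h,n}\xi\|\to0$ as $h\to0^+$, for all $\xi\in\Fock$.
\end{lemma}

\begin{proof}
It suffices to treat $\xi=\ve(f)$. Let $f_h$ be the projection of $f$ onto the
$\kil_h$-valued functions which are constant on each interval $I_i=[(i-1)h,ih[$, and
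put $a_i:=\|f_h1_{I_i}\|^2$. Then $f_h\to f$, and
$\sum_ia_i^2\le\|f\|^2\max_i\|f1_{I_i}\|^2\to0$. For every $n$,
\[
 \|\Pi_{h,n}\ve(f)\|^2=\exp\big(\|f1_{[nh,\infty[}\|^2\big)\prod_{i\le n}(1+a_i)
 \ge\exp\Big(\|f_h\|^2-\tfrac12\sum_ia_i^2\Big),
\]
and the right-hand side converges to $\|\ve(f)\|^2$.
\end{proof}

\begin{thm}\label{thm:approx}
Let $l$ be a weakly continuous cocycle on a counital $C^*$-bialgebra $\Bil$, with
expectation semigroup $\lambda$. Then there are completely positive contractions
$\psi^{(h)}:\Bil\to B(\khat)$ $(h>0)$ such that $\omega_{e_0}\circ\psi^{(h)}=\lambda_h$
and
\begin{equation}\label{eq:approx}
 \sup_{t\in[0,T]}\Big\|\,l_t(b)\xi-
 \Xi^{(h)}_{[t/h]}\big((\psi^{(h)})^{\conv[t/h]}(b)\big)\xi\,\Big\|\to0
 \quad\text{as }h\to0^+,
\end{equation}
for all $b\in\Bil$, $\xi\in\Fock$ and $T>0$. These maps are preunital if $l$ is. If
$l$ is *-homomorphic and $\kil$ is infinite dimensional, then they may in addition be
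chosen *-homomorphic.
\end{thm}

\begin{proof}
If $\dim\kil<\infty$, put $\kil_h:=\kil$ and $U_h:=D_h$. Otherwise, write $\kil$ as an
orthogonal sum of subspaces $\kil^{(i)}$, $i\in\Nat$, each of dimension $\dim\kil$, and
put $\kil_h:=\bigoplus_{i\le1/h}\kil^{(i)}$. Both $\khat\ominus\khat_h$ and
$\Fock_h\ominus D_h\khat_h$ then have dimension $\dim\kil$. The restriction of $D_h$ to
$\khat_h$ therefore extends to a \emph{unitary} $U_h:\khat\to\Fock_h$. In either case
define
\[
 \psi^{(h)}:=U_h^*\,l_h(\cdot)\,U_h .
\]
All the assertions other than~\eqref{eq:approx} are now clear.

By the cocycle identity,
$(\psi^{(h)})^{\conv n}=(U_h^{\ot n})^*\,l_{nh}(\cdot)\,U_h^{\ot n}$. Hence
\[
 \Xi^{(h)}_n\big((\psi^{(h)})^{\conv n}(b)\big)=R_{h,n}^*\,l_{nh}(b)\,R_{h,n},
 \quad\text{where } R_{h,n}:=(U_hD_h^*)^{\ot n}\ot I .
\]
The contractions $R_{h,n}$ and $R_{h,n}^*$ act as the identity on the range of
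$\Pi_{h,n}$. By Lemma~\ref{lem:toy} they converge strongly to $I$, uniformly in $n$, and
the convergence is uniform on compact subsets of $\Fock$. With $n=[t/h]$, the norm
in~\eqref{eq:approx} is at most
\[
 \|b\|\,\|R_{h,n}\xi-\xi\|+\|l_{nh}(b)\xi-l_t(b)\xi\|+\|(R_{h,n}^*-I)\,l_t(b)\xi\| .
\]
By Proposition~\ref{prop:cont}, the function $t\mapsto l_t(b)\xi$ is uniformly
continuous on $[0,T]$ and has compact range there. So each term tends to $0$ uniformly
on $[0,T]$.
\end{proof}

For Markov-regular cocycles, the convergence in~\cite{LSrw} is uniform over the unit
ball of $\Bil$, and no condition on $\dim\kil$ is needed. Neither feature survives in
general.

\begin{propn}\label{prop:sharp}
\textup{(a)} Let $l$ be a cocycle. Suppose that, for some walks and some $T>0$,
\eqref{eq:approx} holds for $\xi=\Omega$ uniformly over $\|b\|\le1$. Then $l$ is
Markov-regular.

\textup{(b)} If $0<\dim\kil<\infty$, there is a weakly continuous, preunital,
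*-homomorphic cocycle with noise dimension space $\kil$ for which~\eqref{eq:approx} holds
for no family of *-homomorphisms $\psi^{(h)}:\Bil\to B(\khat)$.
\end{propn}

\begin{proof}
(a) For $t<h$ the embedded walk equals $\counit(\cdot)I$. The hypothesis therefore gives
$\sup_{t<h}\|\lambda_t-\counit\|\to0$.

(b) Let $G=\Comp\times\Real$ be the Heisenberg group, with product
$(z,\theta)(z',\theta')=(z+z',\theta+\theta'-\operatorname{Im}\bar zz')$. Let
$\Bil=C^*(G)$, with the coproduct for which the elements of $G$ are group-like. Fix a
unit vector $c\in\kil$, and let $l_t$ be the integrated form of the representation
$(z,\theta)\mapsto e^{it\theta}W(zc1_{[0,t[})$, where $W(\cdot)$ denotes Weyl operators.
This is a weakly continuous, preunital, *-homomorphic cocycle, and $l_1(\Bil)$ is not
commutative. By Lie's theorem, finite-dimensional unitary representations of $G$ are
sums of characters. So any *-homomorphism $\psi:\Bil\to B(\khat)$ has commutative range,
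and the same is then true of $\Xi_n^{(h)}\circ\psi^{\conv n}$. Commutativity passes to
bounded strong limits, so~\eqref{eq:approx} cannot hold.
\end{proof}

\section{Realisation on Fock space}\label{sec:Fock}

Fix a weakly continuous convolution semigroup of states $\lambda$ on $\Bil$, and let
$(\pi_t,\hil_t,\Omega_t)$ be the GNS triple of $\lambda_t$. The map
$\pi_{s+t}(b)\Omega_{s+t}\mapsto(\pi_s\conv\pi_t)(b)(\Omega_s\ot\Omega_t)$ extends to an
isometry $\hil_{s+t}\to\hil_s\ot\hil_t$. It intertwines $\pi_{s+t}$ with
$\pi_s\conv\pi_t$, and sends $\Omega_{s+t}$ to $\Omega_s\ot\Omega_t$. By coassociativity,
the spaces $\hil_{t_1}\ot\dots\ot\hil_{t_n}$ with $t_1+\dots+t_n=t$ form an inductive system
under refinement of partitions. Its limit $E_t$ carries a unit vector, written $\Omega_t$
or simply $\Omega$, and a nondegenerate representation $j_t$ of $\Bil$, namely the limit
of the representations $\pi_{t_1}\conv\dots\conv\pi_{t_n}$. Partitions containing a given
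point are cofinal, so there are associative identifications
\[
 E_s\ot E_t=E_{s+t},\quad\text{under which}\quad
 \Omega_s\ot\Omega_t=\Omega_{s+t}\ \text{ and }\ j_s\conv j_t=j_{s+t}.
\]
Moreover $\omega_\Omega\circ j_t=\lambda_t$, and the vectors
\begin{equation}\label{eq:total}
 j_{t_1}(b_1)\Omega\ot\dots\ot j_{t_n}(b_n)\Omega\qquad(t_i>0,\ t_1+\dots+t_n=t,\ b_i\in\Bil)
\end{equation}
are total in $E_t$. Let $E$ be the inductive limit of the spaces $E_t$ under the maps
$\xi\mapsto\xi\ot\Omega$. Then $E=E_t\ot E$, and the representations $I\ot j_{t-s}\ot I$
on $E_s\ot E_{t-s}\ot E$ form a L\'evy process with semigroup $\lambda$.

Given a Hilbert space $\hil$ with a distinguished unit vector $\xi$, define an operator
on $\hil^{\ot n}$ by
\[
 N_n:=\sum_{i=1}^nI^{\ot(i-1)}\ot\big(I-|\xi\ra\la\xi|\big)\ot I^{\ot(n-i)} .
\]
For $b\in\Bil$, $T>0$ and $m\in\Nat$, put
\[
 \vartheta_m(b,T):=\sup_{n\in\Nat}\big\|1_{\{N_n>m\}}\,\rho_n^{\conv n}(b)\,\xi_n^{\ot n}\big\|,
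\]
where $\rho_n$ is any nondegenerate representation of $\Bil$ with a unit vector $\xi_n$
such that $\omega_{\xi_n}\circ\rho_n=\lambda_{T/n}$. The choice does not matter, because
the $n$th tensor power of the cyclic subspace of $\xi_n$ is invariant under both $N_n$ and
$\rho_n^{\conv n}$. Each $\vartheta_m(\cdot,T)$ is a seminorm, dominated by the norm of
$\Bil$.

\begin{thm}\label{thm:criterion}
A weakly continuous convolution semigroup of states on a counital $C^*$-bialgebra has a
Fock space realisation if and only if
\begin{equation}\label{eq:crit}
 \lim_{m\to\infty}\vartheta_m(b,T)=0\qquad(b\in\Bil,\ T>0).
\end{equation}
\end{thm}

\begin{proof}
If $l$ is a realisation, take $\rho_n=l_{T/n}$. On $\Fock_T$, the operator $N_n$ commutes
with the number operator $N$ and is dominated by it. Hence
$\vartheta_m(b,T)\le\|1_{\{N>m\}}l_T(b)\Omega\|\to0$. Conversely, assume~\eqref{eq:crit}.

\emph{Step 1: the shift is continuous.}
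Define isometries on $E$ by $S_t\xi:=\Omega_t\ot\xi$. Apply Lemma~\ref{lem:tight} with
$\mu_{r,t}=\lambda_{t-r}$, first for $\Delta$ and then for the opposite coproduct. This
shows that, for $t>0$ and as $\delta\to0^+$, both
\[
 j_{t-\delta}(b)\Omega\ot\Omega_\delta\quad\text{and}\quad\Omega_\delta\ot j_{t-\delta}(b)\Omega
\]
converge to $j_t(b)\Omega$ in $E_t$. So if $\xi$ is the vector~\eqref{eq:total}, then $\xi$ and
$S_\delta\xi$ both differ by $o(1)$ from
$\bigotimes_i(\Omega_\delta\ot j_{t_i-\delta}(b_i)\Omega)$. Therefore the semigroups $(S_t)$ and
$(S_t^*)$ are strongly continuous.

\emph{Step 2: the one-particle space.}
With respect to $E=E_t\ot E$, put $P_t:=I\ot|\Omega\ra\la\Omega|$ and
$P^t:=|\Omega\ra\la\Omega|\ot I=S_tS_t^*$. These projections all commute, and
$P_tP^t=P_0$ is the projection onto $\Comp\Omega$. Set
\[
 \Kil:=\{\xi\in E:\ \xi=P_t\xi+P^t\xi\text{ for all }t\ge0\}.
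\]
This space is orthogonal to $\Omega$ and invariant under each $P^s$. We have
$P_tS_s=S_sP_{t'}$ and $P^tS_s=S_sP^{t'}$, where $t'=\max(t-s,0)$. So $S_s\xi\in\Kil$ if and
only if $\xi\in\Kil$, and consequently $\Kil$ reduces each $S_s$. Also $P^t\to P_0$ strongly as
$t\to\infty$, so $\bigcap_tS_t\Kil=\{0\}$. By Cooper's theorem (\cite{Coo}), a strongly
continuous semigroup of isometries with this property is unitarily equivalent to the
right shift on $L^2(\Real_+;\kil)$, for some Hilbert space $\kil$. We make this
identification. Then $\Kil_t:=\Kil\cap E_t=\Kil\ominus S_t\Kil$ is $L^2([0,t[;\kil)$, and
\begin{equation}\label{eq:add}
 \Kil_{s+t}=(\Kil_s\ot\Omega)\oplus(\Omega\ot\Kil_t).
\end{equation}

\emph{Step 3: embedding Fock space.}
For $t_1+\dots+t_n=t$, the space $\bigotimes_i(\Comp\Omega\oplus\Kil_{t_i})$ is a subspace of
both $E_t$ and $\Fock_t$. As~\eqref{eq:add} holds in both, these subspaces increase under
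refinement and their identifications are consistent. Their union is dense in $\Fock_t$, by
Lemma~\ref{lem:toy}. We obtain isometries $J_t:\Fock_t\to E_t$ with $J_t\Omega=\Omega$ and
$J_{s+t}=J_s\ot J_t$.

\emph{Step 4: surjectivity.}
In view of~\eqref{eq:total}, it suffices to show that each vector $\zeta=j_T(b)\Omega$ lies in
the range of $J_T$. On any $E_t$, let $M_p$ denote the operator $N_{2^p}$ for the factorisation
of $E_t$ into $2^p$ equal factors. The operators $M_p$ $(p\ge0)$ commute, have integer spectrum
and increase with $p$. By~\eqref{eq:crit}, the sequence $(M_p)$ on $E_T$ is almost surely
bounded, and so eventually constant, under the joint spectral measure given by $\zeta$. Thus
$F_p\zeta\to\zeta$, where $F_p$ is the projection onto $\bigcap_{q\ge p}\ker(M_q-M_p)$.

Fix $p$ and put $h:=T/2^p$. On $E_T=E_h^{\ot2^p}$, the operator $M_{p+q}-M_p$ is the sum of
copies of the nonnegative operator $M_q-M_0$, one for each factor. The range of $F_p$ is
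therefore $(\Comp\Omega\oplus\Lil)^{\ot2^p}$, where
\[
 \Lil:=\{\xi\in E_h:\ M_q\xi=\xi\text{ for all }q\ge0\}.
\]
Let $\xi\in\Lil$. Then $P_0\xi=0$, and $\xi=P_r\xi+P^r\xi$ whenever $r/h$ is a dyadic rational.
Letting such $r$ increase to an arbitrary $t>0$, and using Step~1, we see that
$\xi-P^t\xi=\lim P_r\xi\in E_t$. Hence $\xi-P^t\xi=P_t(\xi-P^t\xi)=P_t\xi$. So
$\Lil\subset\Kil_h$, and the range of $F_p$ lies in that of $J_T$, as required.

Each $J_t$ is thus unitary, and $l_t:=J_t^*j_t(\cdot)J_t$ is a realisation of $\lambda$.
\end{proof}

For the rest of this section, $\Bil=C_0^u(\QG)$ for a locally compact quantum group $\QG$.
Define isometries
\[
 C_t:\Hil\to\Hil\ot E_t,\qquad u\mapsto(\id\ot j_t)(\Vu)(u\ot\Omega).
\]
The first identity in~\eqref{eq:V} gives
\begin{equation}\label{eq:C}
 C_{s+t}=(C_s\ot I)\,C_t .
\end{equation}
Therefore $\Tsg_t(x):=C_t^*(x\ot I)C_t$ defines a semigroup of unital completely positive maps
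on $B(\Hil)$. The contractions
$\Gamma_t:=(I\ot\la\Omega|)C_t=(\id\ot\lambda_t)(\Vu)$ converge to $I$ as $t\to0^+$; the
convergence is weak, by the weak continuity of $\lambda$, and hence strong. It follows that
$\|C_tu-u\ot\Omega\|\to0$ for all $u\in\Hil$.

Regularity enters only through the next lemma, whose first part follows the treatment of
corepresentations in~\cite{BS}.

\begin{lemma}\label{lem:Feller}
If $\QG$ is regular then $(\Tsg_t)_{t\ge0}$ restricts to a $C_0$-semigroup on $\Kpt(\Hil)$.
\end{lemma}

\begin{proof}
Below, $a,a_1,a_2$ range over $\Kpt(\Hil)$ and $c$ over $\Kpt(E_t)$. By regularity,
$(\la\xi|\ot I)V(I\ot|\eta\ra)=(\id\ot\omega_{\xi,\eta})(\Sigma V)$ is compact for all
$\xi,\eta\in\Hil$. Hence each $(a\ot I)V(I\ot a_2)$ is compact. Put $X:=(\id\ot j_t)(\Vu)$.
By~\eqref{eq:V},
\[
 \big[(a\ot I)X(I\ot c)\big]_{13}\,(a_1a_2)_2
 =(a\ot a_1\ot I)\,V_{12}^*X_{23}V_{12}X_{23}^*\,(I\ot a_2\ot c).
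\]
The operators $(a\ot a_1)V^*$ and $X^*(a_2\ot c)$ are compact. The right-hand side therefore lies
in the closed linear span of the operators of the form
\[
 (a\ot a_1\ot I)X_{23}V_{12}(I\ot a_2\ot c)
 =(I\ot a_1\ot I)X_{23}\big[(a\ot I)V(I\ot a_2)\ot c\big],
\]
all of which are compact. Thus $(a\ot I)X(I\ot c)$ is compact. Taking $c=|\Omega\ra\la\Omega|$
shows that $(a\ot I)C_t$ is compact, and so $\Tsg_t(a^*a)$ is too.

Since $\|C_tu-u\ot\Omega\|\to0$, we have $\Tsg_t(x)\to x$ ultraweakly as $t\to0^+$. On
$\Kpt(\Hil)$ this is weak convergence in the Banach space sense. A semigroup which is weakly
continuous at $0$ is a $C_0$-semigroup (\cite{Yos}, Section~IX.1).
\end{proof}

\begin{propn}\label{prop:count}
If $(\Tsg_t)_{t\ge0}$ restricts to a $C_0$-semigroup on $\Kpt(\Hil)$, then
$\lambda$ satisfies~\eqref{eq:crit}.
\end{propn}

\begin{proof}
For $b=(\omega_{v,u}\ot\id)(\Vu)$ we have $j_T(b)\Omega=(\la v|\ot I)C_Tu$, and such elements $b$
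are total in $\Bil$. It therefore suffices to prove that, for each unit vector $u\in\Hil$,
\begin{equation}\label{eq:goal}
 \lim_{m\to\infty}\ \sup_n\big\|(I\ot1_{\{N_n>m\}})\,C_Tu\big\|=0 .
\end{equation}

Let $\eta>0$, and choose a finite rank projection $p$ on $\Hil$ with
$\|((I-p)\ot I)C_Tu\|^2\le\eta$. The set $\{\Tsg_s(p):0\le s\le T\}$ is a norm-compact set of
compact operators, and the positive contractions $A_\delta:=I-\Gamma_\delta^*\Gamma_\delta$ tend
strongly to $0$ as $\delta\to0^+$. So there is $\delta_0>0$ such that
$\|A_\delta\Tsg_s(p)\|\le\eta$ for all $\delta\le\delta_0$ and $s\le T$. Writing $y=\Tsg_s(p)$, so that
$0\le y\le I$, we deduce that for such $\delta$ and $s$
\begin{equation}\label{eq:A}
 A_\delta\le2yA_\delta y+2(I-y)A_\delta(I-y)\le2\eta I+2\Tsg_s(I-p).
\end{equation}

Now fix $n$, and put $h:=T/n$ and $d:=[\delta_0/h]$. Number the factors of $E_T=E_h^{\ot n}$ from
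right to left, and let $X_i$ be the projection $I-|\Omega\ra\la\Omega|$ acting in the $i$th factor.
In the vector state given by $C_Tu$, the commuting projections $X_1,\dots,X_n$ are
$\{0,1\}$-valued random variables with sum $N_n$. Let $\tau_j$ be the position of the $j$th
occurrence of the value $1$, with $\tau_j=\infty$ if there is none.

Fix $j\ge1$. For $k\le n$, the event $\{\tau_j=k\}$ is given by a projection $Q_k$ on $E_{kh}$, the
product of the $k$ rightmost factors. Put $\zeta_k:=(I\ot Q_k)C_{kh}u$. By~\eqref{eq:C},
\[
 (I\ot I\ot Q_k)\,C_Tu=(C_{T-kh}\ot I)\,\zeta_k\quad\text{in }\Hil\ot E_{T-kh}\ot E_{kh}.
\]
Since the events $\{\tau_j=k\}$ are disjoint, it follows that
\begin{equation}\label{eq:mart}
 \sum_k\|\zeta_k\|^2\le1\quad\text{and}\quad
 \sum_k\big\la\zeta_k,(\Tsg_{T-kh}(I-p)\ot I)\zeta_k\big\ra\le\eta .
\end{equation}
Put $\delta_k:=h\min(d,n-k)\le\delta_0$. Applying~\eqref{eq:C} once more, we obtain
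\[
 \Prob(\tau_j=k,\ \tau_{j+1}\le k+d)
 =\|\zeta_k\|^2-\|(\Gamma_{\delta_k}\ot I)\zeta_k\|^2
 =\la\zeta_k,(A_{\delta_k}\ot I)\zeta_k\ra .
\]
Sum over $k$, using~\eqref{eq:A} with $s=T-kh$, and then~\eqref{eq:mart}. This gives
\begin{equation}\label{eq:gap}
 \Prob(\tau_{j+1}<\infty,\ \tau_{j+1}-\tau_j\le d)\le4\eta\qquad(j\ge1).
\end{equation}

On the event $\{N_n>m\}$ the times $\tau_1,\dots,\tau_{m+1}$ are finite, and at most
$n/(d+1)\le T/\delta_0$ of the $m$ gaps between them exceed $d$. Summing~\eqref{eq:gap} over
$j\le m$ therefore yields
\[
 (m-T/\delta_0)\,\Prob(N_n>m)\le4m\eta .
\]
Thus $\Prob(N_n>m)\le8\eta$ for all $m\ge2T/\delta_0$. As $\delta_0$ does not depend on $n$, this
proves~\eqref{eq:goal}.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $\QG$ be a regular locally compact quantum group and let $\lambda$ be a weakly continuous
convolution semigroup of states on $C_0^u(\QG)$. Then $\lambda$ has a Fock space realisation $l$.
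Moreover, $l$ may be chosen so that~\eqref{eq:approx} holds for a family of nondegenerate
representations $\psi^{(h)}:C_0^u(\QG)\to B(\khat)$ satisfying
$\omega_{e_0}\circ\psi^{(h)}=\lambda_h$.
\end{thm}

\begin{proof}
A realisation exists by Lemma~\ref{lem:Feller}, Proposition~\ref{prop:count} and
Theorem~\ref{thm:criterion}. Replacing $\kil$ by $\kil\oplus\ell^2$ and $l_t$ by its ampliation, we
may suppose that $\kil$ is infinite dimensional. Theorem~\ref{thm:approx} then applies.
\end{proof}

\begin{cor}
Every quantum L\'evy process on a regular locally compact quantum group is a pointwise-strong
limit of *-homomorphic quantum random walks on Fock space, uniformly on bounded time intervals.
\end{cor}

\section{A L\'evy process with no Fock space realisation}\label{sec:example}

We use a variant of the bicrossed product in~\cite{VaV}, Section~5.4. In $SL_2(\Real)$ consider the
matrices
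\[
 (x,y):=\begin{bmatrix}x&0\\ y&x^{-1}\end{bmatrix}\quad(x\neq0,\ y\in\Real)
 \qquad\text{and}\qquad
 n_s:=\begin{bmatrix}1&s\\0&1\end{bmatrix}\quad(s\in\Real).
\]
The former make up a closed subgroup $G$, in which
$(x_1,y_1)(x_2,y_2)=(x_1x_2,\,y_1x_2+y_2/x_1)$. The map $(g,s)\mapsto gn_s$ is a homeomorphism of
$G\times\Real$ onto an open subset of $SL_2(\Real)$ of full measure. For $g=(x,y)$ with
$x+sy\ne0$ we have $n_sg=(s\lact g)\,n_{s\ract g}$, where
\[
 s\lact g=(x+sy,\,y)\qquad\text{and}\qquad s\ract g=\frac{s}{x(x+sy)} .
\]
Uniqueness of the factorisation gives, wherever the terms are defined,
\begin{equation}\label{eq:matched}
 s\lact(g_1g_2)=(s\lact g_1)\big((s\ract g_1)\lact g_2\big),\qquad
 s\ract(g_1g_2)=(s\ract g_1)\ract g_2 .
\end{equation}

By~\cite{BSV}, Section~3 (see Definition~3.3 and the formulas following it), this matched pair
determines a semi-regular locally compact quantum group $\QG$ with the following properties. The
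von Neumann algebra $\Mil=L^\infty(\QG)$ is the crossed product of $L^\infty(G)$ by $\Real$; it is
generated by $L^\infty(G)$ and unitaries $u_s$ satisfying $u_s^*fu_s=f(s\lact\cdot)$. The coproduct
is given by
\[
 \Delta(f)(g_1,g_2)=f(g_1g_2),\qquad
 \Delta(u_s)=(u_s\ot1)\,\big[g_1\mapsto u_{s\ract g_1}\big],
\]
where the bracket is an element of $L^\infty(G)\,\overline{\ot}\,\Mil$. The right regular
representation factorises as
\begin{equation}\label{eq:factor}
 V=V'V'',\qquad V'=\int_\Real d\mathsf{P}(s)\ot u_s,\qquad V''=\big[g\mapsto U(g)\big],
\end{equation}
where $\mathsf{P}$ is a spectral measure on $\Real$, and $U$ is a strongly continuous unitary
representation of $G$, both acting on $\Hil$.

The action $\lact$ preserves Lebesgue measure. Off the line $y=0$ it is conjugate, by
$(x,y)\mapsto(x/y,y)$, to translation in the first variable. So $\Mil$ acts faithfully and normally on
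$\hil:=L^2(\Real^2,dx\,dy)$, with functions acting by multiplication and
$(u_s\xi)(s\lact g)=\xi(g)$. Let $\Delta^{(n)}:\Mil\to\Mil^{\overline{\ot}n}$ be the iterated
coproduct. By induction,
\begin{equation}\label{eq:Phi}
 \Delta^{(n)}(u_s)^*\xi=\xi\circ\Phi_s\qquad(\xi\in\hil^{\ot n}),
\end{equation}
where $\Phi_s$ is the almost everywhere defined, Lebesgue measure preserving transformation of
$G^n$ whose $k$th component is $(s\ract(g_1\cdots g_{k-1}))\lact g_k$. By~\eqref{eq:matched}, the
product of its first $k$ components is $s\lact(g_1\cdots g_k)$.

Let $\beta$ be a standard real Brownian motion, and put
\[
 A_t:=\int_0^te^{-2\beta_r}\,dr,\qquad\gamma_t:=\big(e^{\beta_t},\,e^{\beta_t}A_t\big)\in G .
\]
Then $\gamma_r^{-1}\gamma_{r+t}$ is the same functional of $\beta_{r+\cdot}-\beta_r$ as $\gamma_t$ is of
$\beta$. So $\gamma$ is a continuous L\'evy process on $G$. Yor's formula (\cite{MaY}, Theorem~4.1)
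states that, for $t>0$ and a certain nonnegative function $\theta$,
\[
 \Prob(A_t\in da,\ -\beta_t\in dz)
 =\exp\Big(-\frac{1+e^{2z}}{2a}\Big)\,\theta(e^z/a,t)\,\frac{da\,dz}{a}\qquad(a>0,\ z\in\Real).
\]
Substituting $x=e^{-z}$ and $y=ae^{-z}$, we find that $\gamma_t$ has Lebesgue density
\begin{equation}\label{eq:density}
 p_t(x,y)=\frac1x\exp\Big(-\frac{x+x^{-1}}{2y}\Big)\,\frac{\theta(1/y,t)}{y}
\end{equation}
on the subsemigroup $G_+:=\{x>0,\ y>0\}$, and $p_t=0$ elsewhere. For $t>0$, let $\mu_t$ be the normal
state on $\Mil$ given by the unit vector $\xi_t:=\sqrt{p_t}\in\hil$. On $\Bil=C_0^u(\QG)$ put
$\lambda_t:=\mu_t\circ\Lambda$ for $t>0$, and $\lambda_0:=\counit$.

\begin{propn}\label{prop:semigroup}
We have $\mu_r\conv\mu_t=\mu_{r+t}$ for $r,t>0$, and $\lambda$ is a weakly continuous convolution
semigroup of states.
\end{propn}

\begin{proof}
For $g=(x,y)\in G_+$ with $x+sy\neq0$ we have $(x+sy)^{-1}-x^{-1}=-y\,(s\ract g)$.
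So~\eqref{eq:density} gives $p_t(s\lact g)=c(s,g)\,p_t(g)$, where
\[
 c(s,g):=1_{\{x+sy>0\}}\,\frac{x}{x+sy}\,\exp\Big(\frac{(s\ract g)-s}{2}\Big).
\]
We claim that
\begin{equation}\label{eq:cocycle}
 c(s,g_1g_2)=c(s,g_1)\,c(s\ract g_1,g_2)\qquad\text{for almost all }g_1,g_2\in G_+ .
\end{equation}
The coordinate $x$ is multiplicative on $G$. By~\eqref{eq:matched}, the second and third factors of
$c$ therefore satisfy this identity. The indicator satisfies it too, unless $s\lact g_1$ and
$(s\ract g_1)\lact g_2$ both have negative $x$-coordinate. But if $x_1+sy_1<0$ then $s<0$, so
$s\ract g_1>0$ and $x_2+(s\ract g_1)y_2>0$. This proves the claim.

For $f\in L^\infty(G)$ we have
\begin{equation}\label{eq:mu}
 \mu_t(u_sf)=\int\xi_t(s\lact g)f(g)\xi_t(g)\,dg=\Ex\big[f(\gamma_t)\,c(s,\gamma_t)^{1/2}\big].
\end{equation}
In the same way, \eqref{eq:Phi} and~\eqref{eq:cocycle} give
\[
 (\mu_r\conv\mu_t)(u_sf)=\iint f(g_1g_2)\,c(s,g_1g_2)^{1/2}\,p_r(g_1)\,p_t(g_2)\,dg_1\,dg_2 .
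\]
As $\gamma$ is a L\'evy process, this equals $\mu_{r+t}(u_sf)$. The elements $u_sf$ span an ultraweakly
dense subspace of $\Mil$, so $\mu_r\conv\mu_t=\mu_{r+t}$.

As $t\to0^+$ we have $\gamma_t\to(1,0)$, and so $c(s,\gamma_t)\to1$, almost surely. Since
$\mu_t(u_s)\le1$, Fatou's lemma and~\eqref{eq:mu} show that $\mu_t(u_s)\to1$ for each $s$. Thus, for
$v\in\Hil$, in the notation of~\eqref{eq:factor},
\begin{align*}
 \|(V'^*-I)(v\ot\xi_t)\|^2&=2\int_\Real(1-\mu_t(u_s))\,d\la v,\mathsf{P}(s)v\ra\to0,\\
 \|(V''-I)(v\ot\xi_t)\|^2&=\Ex\,\|U(\gamma_t)v-v\|^2\to0 .
\end{align*}
Hence $(\id\ot\lambda_t)(\Vu)=(\id\ot\mu_t)(V)\to I$ weakly. Since the slices of $\Vu$ are total in
$\Bil$, it follows that $\lambda_t\to\counit$ pointwise.
\end{proof}

The unitary $u_{-1}$ transforms the first coordinate of $\gamma_t$ into $e^{\beta_t}(1-A_t)$, which
passes through zero with positive probability. Near that time unboundedly many increments are far
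from the identity of $G$, and this is incompatible with~\eqref{eq:crit}.

\begin{thm}\label{thm:example}
The quantum L\'evy process on the semi-regular locally compact quantum group $\QG$ whose convolution
semigroup is $\lambda$ has no Fock space realisation.
\end{thm}

\begin{proof}
Define $N_n$ on $\hil^{\ot n}$ using the vector $\xi_{1/n}$, and put
\[
 \zeta_n:=\Delta^{(n)}(u_{-1})\,\xi_{1/n}^{\ot n},\qquad\alpha:=\Prob(A_1>1)>0 .
\]
We show that
\begin{equation}\label{eq:lower}
 \liminf_{n\to\infty}\|1_{\{N_n>m\}}\zeta_n\|^2\ge\alpha\qquad\text{for every }m\in\Nat .
\end{equation}
Fix $m$ and put $\kappa:=1+1/(m+2)$. Let $\Theta_n$ be the operator of multiplication by the indicator
of the set of those $(g_1,\dots,g_n)\in G^n$ for which more than $m$ of the coordinates $x_i$ exceed
$\kappa$.

By~\eqref{eq:Phi}, $|\zeta_n|^2$ is the density of the image under $\Phi_{-1}$ of the $n$ increments of
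$\gamma$ over the intervals $[(i-1)/n,i/n]$. Under this density, $(x_i)_{i\le n}$ therefore has the law
of $(Z_{i/n}/Z_{(i-1)/n})_{i\le n}$, where $Z_t:=e^{\beta_t}(1-A_t)$. On the event $\{A_1>1\}$ there is
$t_0\in\,]0,1[$ with $A_{t_0}=1$. Since $A$ is differentiable with positive derivative, $Z_t/(t-t_0)$ has
a finite nonzero limit as $t\to t_0$. Put $i_n:=[nt_0]+1$ and $\sigma_n:=i_n-nt_0\in\,]0,1]$. For
$j=1,\dots,m+1$,
\[
 \frac{Z_{(i_n+j)/n}}{Z_{(i_n+j-1)/n}}=(1+o(1))\,\frac{j+\sigma_n}{j-1+\sigma_n}
 \ge(1+o(1))\Big(1+\frac1{m+1}\Big),
\]
and so these $m+1$ ratios exceed $\kappa$ for all large $n$. By Fatou's lemma,
\begin{equation}\label{eq:many}
 \liminf_{n\to\infty}\|\Theta_n\zeta_n\|^2\ge\alpha .
\end{equation}

For $S\subset\{1,\dots,n\}$, let $\zeta_{n,S}$ be the component of $\zeta_n$ which is orthogonal to
$\xi_{1/n}$ in the factors indexed by $S$ and parallel to $\xi_{1/n}$ in the others. Then
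$1_{\{N_n\le m\}}\zeta_n$ is the sum of the $\zeta_{n,S}$ with $|S|\le m$, and there are at most
$(n+1)^m$ of these. If $|S|\le m$ and more than $m$ coordinates exceed $\kappa$, then $x_i>\kappa$ for
some $i\notin S$. Therefore
\[
 \|\Theta_n\zeta_{n,S}\|^2\le n\,\Prob(\beta_{1/n}>\log\kappa)\le n\,e^{-n(\log\kappa)^2/2}.
\]
It follows that $\|\Theta_n1_{\{N_n\le m\}}\zeta_n\|\to0$. Together with~\eqref{eq:many}, this
proves~\eqref{eq:lower}.

Since $\Lambda(\Bil)$ is an ultraweakly dense *-subalgebra of $\Mil$, there is $b\in\Bil$ such that
$a:=\Lambda(b)-u_{-1}$ satisfies $\|a\xi_1\|\le\sqrt\alpha/2$. By Proposition~\ref{prop:semigroup},
$\|\Delta^{(n)}(a)\,\xi_{1/n}^{\ot n}\|=\|a\xi_1\|$ for every $n$. Now compute $\vartheta_m(b,1)$ using
$\rho_n=\Lambda$, acting on $\hil$, and the vectors $\xi_{1/n}$. By~\eqref{eq:lower},
$\vartheta_m(b,1)\ge\sqrt\alpha/2$ for all $m$. So~\eqref{eq:crit} fails, and the result follows from
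Theorem~\ref{thm:criterion}.
\end{proof}

\begin{rem}
In Theorem~\ref{thm:main}, regularity therefore cannot be weakened to semi-regularity, and Markov
regularity cannot simply be dropped from the realisation theorem of~\cite{QSCC3}. We do not know whether
every non-regular locally compact quantum group carries a L\'evy process with no Fock space realisation.
\end{rem}

\end{document}
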